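\documentclass[12pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{LEM}[Theorem]{Lemma}
\newtheorem{COR}[Theorem]{Corollary}
\newtheorem{CLA}{Claim}
\newcommand{\D}{\Delta}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\pbar}{\overline{\varphi}}
\newcommand{\sbar}{\overline{\psi}}

\begin{document}
\title{\bf A short proof of the precoloring extension of Vizing's Theorem for multigraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G$ be a multigraph with maximum degree $\D$ and maximum multiplicity $\mu\ge 2$. Cao, Chen, Jing, Qi and Shan showed that if edges at pairwise distance at least $3$ are precolored from $\{1,\dots,\D+\mu\}$, then the precoloring extends to a proper edge coloring of $G$ from the same palette. Their proof combines the Goldberg-Seymour Conjecture, now a theorem, with a long analysis of multi-fans. We give a short proof that needs neither. The only result we quote is Tashkinov's Theorem.
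\end{abstract}

\section{Introduction}

Our terminology is that of Stiebitz et al.~\cite{SSTF}. All graphs are finite and loopless, and parallel edges are allowed. We write $\D(G)$ for the maximum degree of a graph $G$ and $\mu(G)$ for its maximum multiplicity. A \emph{coloring} always means a proper edge coloring. The set of colorings of $G$ from the palette $[k]=\{1,\dots,k\}$ is $\CC^k(G)$, and $G$ is \emph{$k$-colorable} if this set is nonempty. We write $V(e)$ for the set of ends of an edge $e$, and $V(M)$ for the set of ends of the edges in a set $M$. We call $M$ a \emph{distance-$t$ matching} if every path from $V(e)$ to $V(f)$ has length at least $t$ whenever $e,f\in M$ are distinct.

By the theorem of Vizing~\cite{Vizing} and Gupta~\cite{Gupta}, every graph $G$ is $(\D(G)+\mu(G))$-colorable. Albertson and Moore~\cite{AM} conjectured that, for simple graphs, the colors on a distance-$3$ matching can be prescribed in such a coloring. Edwards et al.~\cite{Edwards} conjectured the same for all graphs and distance-$2$ matchings. Gir\~ao and Kang~\cite{GK} proved that distance $9$ suffices. Cao, Chen, Jing, Qi and Shan then obtained the following result.

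\begin{Theorem}[\cite{CCJQS}]\label{thm:main}
Let $G$ be a graph with $\mu(G)\ge2$, and let $M$ be a distance-$3$ matching of $G$. Every map $\Phi\colon M\to[\D(G)+\mu(G)]$ extends to a coloring of $G$ from the palette $[\D(G)+\mu(G)]$.
\end{Theorem}

The proof in~\cite{CCJQS} has two main parts. The Goldberg-Seymour Conjecture, proved by Chen, Jing and Zang~\cite{CJZ} (see also~\cite{CHYZ}), is used to place the uncolored edges in disjoint dense subgraphs. These subgraphs are then recolored by shifts and Kempe changes on multi-fans, in a nested case analysis. In this paper we prove Theorem~\ref{thm:main} from Tashkinov's Theorem alone. That theorem has a proof of a few pages and is the starting point of the proofs of the Goldberg-Seymour Conjecture.

We keep two ideas from earlier work. As in~\cite{GK}, the last color is reserved for a matching that includes the edges clashing with the precoloring. As in~\cite{CCJQS}, the remaining recoloring takes place inside disjoint vertex sets of diameter at most $2$. Two changes make the proof short. First, we arrange that every uncolored edge has an end in $V(M)$. The sets we need can then be taken to be closures in the sense of Tashkinov, which need not be dense. Second, in each closure we delete a maximal matching among the neighbors of the precolored edge. One count shows that the rest can be colored, and at most one further edge needs attention.

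Section~2 establishes the properties of closures. Section~3 contains the counting lemma, and Section~4 the proof of Theorem~\ref{thm:main}.

\section{Closures}

Let $F$ be a graph and $\varphi\in\CC^k(F)$. For a vertex $x$, let $\pbar(x)$ be the set of colors in $[k]$ \emph{missing} at $x$, that is, used on no edge at $x$. For $X\subseteq V(F)$, put $\pbar(X)=\bigcup_{x\in X}\pbar(x)$. The set $X$ is \emph{elementary} if no color is missing at two of its vertices. It is \emph{closed} if no edge with exactly one end in $X$ has its color in $\pbar(X)$. The \emph{closure} of $X$ is the smallest closed set containing $X$. It is built from $X$ by repeatedly adding a vertex that is joined to the current set by an edge whose color is missing in the current set.

For distinct colors $\alpha$ and $\beta$, the components of the spanning subgraph formed by the edges with these colors are cycles and paths. The latter, including single vertices, are the \emph{$(\alpha,\beta)$-paths}. The ends of such a path are exactly its vertices that miss $\alpha$ or $\beta$. A \emph{Kempe change} interchanges the two colors on one component.

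An edge $e$ of $F$ is \emph{$k$-critical} if $F-e$ is $k$-colorable and $F$ is not. The closure in the next statement is the vertex set of a maximal Tashkinov tree; see~\cite[Chapter~5]{SSTF} or~\cite[Theorem~2.1]{CGKPS}.

\begin{Theorem}[Tashkinov~\cite{Tashkinov}]\label{thm:T}
Let $e$ be a $k$-critical edge of a graph $F$ with $\D(F)\le k-1$. For every $\varphi\in\CC^k(F-e)$, the closure of $V(e)$ is elementary.
\end{Theorem}

We need this for several uncolored edges at once. Let $F$ be $k$-colorable, and let $C$ be a connected graph with $V(C)\subseteq V(F)$ that has at least one edge and shares no edge with $F$. We call $C$ a \emph{$k$-obstruction} for $F$ if $\D(F\cup C)\le k-1$ and none of the graphs $F+e$ with $e\in E(C)$ is $k$-colorable.

\begin{LEM}\label{lem:elem}
If $C$ is a $k$-obstruction for $F$, then the closure of $V(C)$ is elementary under every $\varphi\in\CC^k(F)$.
\end{LEM}

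\begin{proof}
Put $Z=V(C)$. Write $a\sim b$ if the vertices $a$ and $b$ miss no common color under any $k$-coloring of $F$. This holds for the ends of each edge of $C$. Suppose that $a\sim b\sim c$ with $a\ne c$, and that $a$ and $c$ both miss $\beta$ under some coloring. Take a color $\gamma$ missing at $b$. The $(\beta,\gamma)$-path starting at $b$ avoids $a$ or $c$, so a Kempe change on it contradicts $a\sim b$ or $b\sim c$. Hence $a\sim c$. Since $C$ is connected, $Z$ is elementary under every $k$-coloring of $F$. Each vertex of $Z$ misses at least two colors, so $k\ge 2|Z|$.

If $|Z|=2$, apply Theorem~\ref{thm:T}. Otherwise some $u\in Z$ has degree at least $2$ in $C$. Form $F^*$ from $F$ by adding two vertices $s,t$ and $k+1$ edges: two from $s$ to $u$, one from $t$ to each vertex of $Z\setminus\{u\}$, and $k-|Z|$ from $s$ to $t$. Then $\D(F^*)\le k-1$. In a $k$-coloring of $F^*$, the new edges would all have different colors, because $Z$ is elementary under its restriction to $F$. So $F^*$ is not $k$-colorable.

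Let $e$ be an edge from $s$ to $t$. Extend $\varphi$ to $\psi\in\CC^k(F^*-e)$ by giving the other $k$ new edges distinct colors, where each edge with an end in $Z$ gets a color missing at that end. By Theorem~\ref{thm:T}, the closure $T^*$ of $\{s,t\}$ under $\psi$ is elementary. The colors on the edges from $s$ to $Z$ are missing at $t$, and vice versa. Thus $Z\subseteq T^*$, and each color of $\pbar(Z)$ is missing under $\psi$ at a vertex of $Z\cup\{s,t\}$. The missing colors of all other vertices are unchanged. It follows that $T^*\setminus\{s,t\}$ is closed and elementary under $\varphi$. It therefore contains the closure of $Z$.
\end{proof}

For a single uncolored edge, the next lemma is the interchangeability property of closed Tashkinov trees. Both the property and the method of shortening exit paths come from work on the Goldberg-Seymour Conjecture; see~\cite{CJ,CJZ}.

\begin{LEM}\label{lem:path}
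Let $C$ be a $k$-obstruction for $F$, let $\varphi\in\CC^k(F)$, and let $T$ be the closure of $V(C)$. If $z\in T$ and $\gamma\in\pbar(z)$, then for every color $\varepsilon\ne\gamma$, each $(\gamma,\varepsilon)$-path meeting $T$ contains $z$.
\end{LEM}

\begin{proof}
By Lemma~\ref{lem:elem}, $T$ is elementary. If $\varepsilon\in\pbar(T)$, then a $(\gamma,\varepsilon)$-path meeting $T$ lies in $T$. If it avoided $z$, it would have two distinct ends missing $\varepsilon$, which is impossible.

Now let $\varepsilon\notin\pbar(T)$. An \emph{exit} is a nontrivial path, with edges colored $\gamma$ and $\varepsilon$, that meets $T$ exactly in its first vertex and whose last vertex misses $\gamma$ or $\varepsilon$. Its first edge has color $\varepsilon$. Every $(\gamma,\varepsilon)$-path meeting $T$ has an end outside $T$ and so contains an exit. It is therefore enough to rule out two disjoint exits.

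Suppose there are disjoint exits $Q_1,Q_2$. Choose them with least total length, over all colorings $\varphi$ (each with its own closure $T$) and all $\gamma\in\pbar(T)$ and $\varepsilon\notin\pbar(T)$. Let $a_i$ be the first vertex of $Q_i$, where $a_1$ enters $T$ no later than $a_2$ when $T$ is built from $V(C)$. Interchanging two colors of $\pbar(T)$ on all edges inside $T$ affects neither this construction nor the exits. So we may assume that $a_2$ misses $\gamma$. Then $Q_2$ is a $(\gamma,\varepsilon)$-path. Let $\psi$ arise from a Kempe change on $Q_2$, and let $T'$ be the closure of $V(C)$ under $\psi$.

The construction of $T$ is still valid up to $a_2$, so $a_1,a_2\in T'$. Since $a_2$ now misses $\varepsilon$, the second vertex of $Q_1$ is also in $T'$. Each of the three vertices consisting of $a_2$ and the last vertices of $Q_1,Q_2$ misses $\gamma$ or $\varepsilon$. If $\gamma\in\sbar(T')$, then all three lie in $T'$, contrary to Lemma~\ref{lem:elem}. Hence $\gamma\notin\sbar(T')$, and both last vertices lie outside $T'$. So $Q_1$ and $Q_2$ contain disjoint exits for $\psi$, with the roles of $\gamma$ and $\varepsilon$ exchanged, and their total length is smaller. This is a contradiction.
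\end{proof}

The last lemma of this section will be applied to the union of two intersecting closures. The count at the end of its proof is the one used for dense subgraphs in~\cite{CCJQS}.

\begin{LEM}\label{lem:diam}
Let $\mu\ge2$, let $F$ be a graph with $\mu(F)\le\mu$ and $\D(F)\le k-\mu+1$, and let $\varphi\in\CC^k(F)$. Let $z\in X\subseteq V(F)$, and let $\gamma$ be missing at $z$ and at no other vertex of $X$. Call a $k$-coloring \emph{stable} if it agrees with $\varphi$ on every edge incident with $X$. Suppose that, under every stable coloring and for every $\varepsilon\neq\gamma$, each $(\gamma,\varepsilon)$-path meeting $X$ contains $z$. Then any two vertices of $X$ are at distance at most $2$ in $F$.
\end{LEM}

\begin{proof}
Put $Y_0=X$. As long as some edge $e_i$ with color in $\pbar(Y_{i-1})$ joins $X$ to a vertex $c_i\notin Y_{i-1}$, put $Y_i=Y_{i-1}\cup\{c_i\}$. Let $Y$ be the final set. A stable coloring is \emph{$i$-stable} if each vertex of $Y_i$ misses the same colors as under $\varphi$. We prove the following by induction on $i$.

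\begin{quote}
$(*)$ Under every $i$-stable coloring, if $c\in Y_i\setminus\{z\}$ misses a color $\varepsilon$, then $\varepsilon\ne\gamma$ and a $(\gamma,\varepsilon)$-path joins $c$ to $z$.
\end{quote}

For $i=0$ this is the hypothesis. Suppose that $(*)$ holds for $i-1$ but fails for $c_i$ and $\varepsilon$ under some $i$-stable coloring. If $\varepsilon\ne\gamma$, the $(\gamma,\varepsilon)$-path starting at $c_i$ avoids $z$. Hence it avoids $X$, and by induction it has no end in $Y_{i-1}$. Make a Kempe change on it. Whether or not $\varepsilon=\gamma$, we now have an $(i-1)$-stable coloring in which $c_i$ misses $\gamma$.

Let $\theta$ be the color of $e_i$, and let $c\in Y_{i-1}$ miss $\theta$. The $(\gamma,\theta)$-path starting at $c_i$ begins with $e_i$, so it meets $X$ and ends at $z$. But the $(\gamma,\theta)$-path starting at $z$ is trivial if $c=z$, and ends at $c$ otherwise. This contradiction proves $(*)$.

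Applied to $\varphi$, statement $(*)$ shows that $Y$ is elementary. Let $n=|Y|$ and $x\in X$. At least $(\mu-1)(n-1)$ colors are missing on $Y\setminus\{x\}$. Each appears on an edge at $x$, and the other end of that edge is in $Y$ by the choice of $Y$. So $x$ has at least $(\mu-1)(n-1)/\mu\ge (n-1)/2$ neighbors in $Y$. Two nonadjacent vertices of $X$ have these neighbors among only $n-2$ vertices, so they share one.
\end{proof}

\section{An adjacency lemma and a consequence}

Throughout this section, $\mu\ge2$ and $d$ are integers, and $L$ is a graph with $\mu(L)\le\mu$ and $\D(L)\le d-\mu+1$. A vertex is \emph{full} if its degree in $L$ is $d-\mu+1$. Part $(a)$ below is classical, and part $(b)$ is in the spirit of Kierstead's theorem on triangles~\cite{Kierstead}.

\begin{LEM}\label{lem:adj}
Let $u$ be an end of a $d$-critical edge of $L$, and let $W$ be a set of vertices. Then the following statements hold.

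$(a)$ $L$ has two adjacent full vertices.

$(b)$ If $u$ is not full and $|W|\le1$, then $u$ has two adjacent full neighbors outside $W$.

$(c)$ If $|W|\le2$, then some $d$-critical edge either joins $u$ to a full vertex outside $W$ or has both ends in $W$.
\end{LEM}

\begin{proof}
Let $e$ be the given edge, let $\varphi\in\CC^d(L-e)$, and let $T$ be the closure of $V(e)$. By Theorem~\ref{thm:T}, $T$ is elementary. Let $J$ be the graph on $T$ formed by $e$ and the edges incident with $T$ whose colors are in $\pbar(T)$.

We first show that every edge $g\ne e$ of $J$ is $d$-critical in $L$. If not, then $e$ is $d$-critical in $L-g$. Restrict $\varphi$ to $L-g-e$, and let $T_1$ be the closure of $V(e)$ there. It is elementary, and both ends of $g$ now miss $\varphi(g)$. So if $T_1$ contains an end of $g$, then no other vertex of $T_1$ misses $\varphi(g)$. Hence $T_1$ is closed in $L-e$ as well. Thus $V(g)\subseteq T\subseteq T_1$, a contradiction.

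Let $P$ be the set of full vertices in $T$. Fix $x\in T$ and put $p=|P\setminus\{x\}|$. Every color missing on $T\setminus\{x\}$ appears on an edge of $J$ at $x$. Taking $e$ into account, we get
\[
d_J(x)=2+\sum_{w\in T\setminus\{x\}}\bigl(d-d_L(w)\bigr).
\]
A full vertex contributes $\mu-1$ to the sum. Any other vertex contributes at least $\mu$ and is joined to $x$ by at most $\mu$ edges. So at least $2+(\mu-1)p$ edges of $J$ join $x$ to $P$. If $q$ vertices of $P\setminus\{x\}$ are not adjacent to $x$ in $J$, then $\mu(p-q)\ge 2+(\mu-1)p$, and hence $0\le 2q\le\mu q\le p-2$. Writing $A(x)$ for the set of neighbors of $x$ in $J$ that lie in $P$, we have
\begin{equation}\label{eq:half}
|A(x)|\ \ge\ \tfrac12|P\setminus\{x\}|+1\ \ge\ 2\qquad\text{for every }x\in T.
\end{equation}
This gives $(a)$.

For $(b)$, choose $x\in A(u)\setminus W$. Since $u\notin P$, inequality~\eqref{eq:half} gives $|A(u)|+|A(x)|\ge|P|+\frac32$. So $A(u)\cap A(x)$ has at least two vertices, and one of them is outside $W$.

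For $(c)$, we may assume that $A(u)\subseteq W$. Then~\eqref{eq:half} forces $|W|=2$ and $P\setminus\{u\}=W$. Applying~\eqref{eq:half} to a vertex of $W$ shows that it is adjacent in $J$ to the other one.
\end{proof}

Applying $(a)$ to a minimal subgraph that is not $d$-colorable gives the following known fact, which is behind the theorem of Berge and Fournier~\cite{BF}.

\begin{COR}\label{cor:BF}
If no two full vertices of $L$ are adjacent, then $L$ is $d$-colorable.
\end{COR}

\section{Proof of Theorem~\ref{thm:main}}

\begin{proof}
Write $\D=\D(G)$, $\mu=\mu(G)$ and $k=\D+\mu-1$, so that $\D\le k-1$ and the palette is $[k+1]$. For $f\in M$, let $B_f$ consist of the ends of $f$ and their neighbors. These sets are pairwise disjoint, since $M$ is a distance-$3$ matching.

Let $M^*$ be a maximal matching of $G-\bigcup_{f\in M}B_f$. Delete from $G$ the edges of $M^*$ and all edges incident with $V(M)$. A vertex that still has degree $\D$ lies in no $B_f$ and is not in $V(M^*)$. No two such vertices are adjacent, so the remaining graph is $k$-colorable by Corollary~\ref{cor:BF}.

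Now put back the edges incident with $V(M)$ one at a time, \emph{with the edges of $M$ last}, and reject an edge if adding it would destroy $k$-colorability. Let $G'$ be the resulting graph, and fix $\varphi\in\CC^k(G')$. For $f\in M$, we read $G'-f$ as $G'$ if $f$ was rejected.

Let $C$ be a component of the graph formed by the rejected edges. As the sets $B_f$ are disjoint, there is one $f\in M$ such that every edge of $C$ has an end in $V(f)$. We say that $C$ \emph{belongs} to $f$. Whenever an edge of $C$ was rejected, the current graph was a subgraph of $G'-f$. So $C$ is a $k$-obstruction for $G'-f$. Let $T_C$ be the closure of $V(C)$ in $G'-f$ under $\varphi$. By Lemma~\ref{lem:elem}, it is elementary in $G'-f$.

\begin{CLA}\label{cl:disjoint}
The sets $T_C$ are pairwise disjoint. If $C$ belongs to $f$, then $T_C\cap V(M)\subseteq V(f)$.
\end{CLA}

Let $C$ and $C'$ be components, possibly equal, that belong to $f$ and $f'$, and suppose that $z\in T_C\cap T_{C'}$. Put $X=T_C\cup T_{C'}$, and let $\gamma$ be missing at $z$ in $G'$. No other vertex of $X$ misses $\gamma$. Consider any $k$-coloring of $G'$ that agrees with $\varphi$ on the edges incident with $X$. Under it, $T_C$ is still the closure of $V(C)$ in $G'-f$. A $(\gamma,\varepsilon)$-path of $G'$ meeting $T_C$ contains a $(\gamma,\varepsilon)$-path of $G'-f$ meeting $T_C$, so it contains $z$ by Lemma~\ref{lem:path}. The same holds for $T_{C'}$. By Lemma~\ref{lem:diam} applied to $G'$, any two vertices of $X$ are at distance at most $2$. Hence only one edge of $M$ has an end in $X$. Taking $C=C'$ proves the second assertion.

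If $C\ne C'$, we get $f=f'$, say $V(f)=\{u,v\}$ with $u\in V(C)$ and $v\in V(C')$. Then $f$ was not rejected, and in $G'-f$ both $u$ and $v$ miss $\beta=\varphi(f)$. Since $T_C$ and $T_{C'}$ are elementary in $G'-f$, we have $z\notin\{u,v\}$ and $\gamma\ne\beta$. By Lemma~\ref{lem:path}, the $(\gamma,\beta)$-paths of $G'-f$ starting at $u$ and at $v$ both contain $z$. So one path has the three ends $u,v,z$, a contradiction. This proves Claim~\ref{cl:disjoint}.

\medskip
From now on we restrict $\varphi$ to $G'-M$. Let $C$ belong to $f$. By Claim~\ref{cl:disjoint}, the vertices of $T_C$ miss the same colors in $G'-M$ as in $G'-f$, so $T_C$ is closed. Put $D_C=\pbar(T_C)$. Let $H_C$ be the graph on $T_C$ formed by $E(C)\setminus M$ and the edges of $G'-M$ that are incident with $T_C$ and have a color in $D_C$. At each $x\in T_C$, all $k-|D_C|$ colors of $[k]\setminus D_C$ appear on edges of $G'-M$, and these edges are not in $H_C$. Therefore
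\begin{equation}\label{eq:deg}
d_{H_C}(x)\le |D_C|-\mu+1,\qquad\text{with strict inequality if }x\in V(f).
\end{equation}

We first color the edges that lie in no $H_C$. Call such an edge a \emph{conflict edge} of $f\in M$ if it is an edge of $G'-M$, is adjacent to $f$, and has color $\Phi(f)$ under $\varphi$. Color $M$ by $\Phi$, give $k+1$ to $M^*$ and to all conflict edges, and use $\varphi$ on the rest. This coloring is proper. Indeed, the conflict edges of $f$ form a matching inside $B_f$, there are none if $\Phi(f)=k+1$, and $M^*$ avoids every $B_f$.

It remains to extend the coloring to each $H_C$. In doing so we color or recolor only edges with both ends in $T_C$, and $M$ keeps its colors. By Claim~\ref{cl:disjoint}, it is enough to treat one component $C$.

Write $T,D,H$ for $T_C,D_C,H_C$, and put $d=|D|$. Let $C$ belong to $f$, where $V(f)=\{u,v\}$ and $u\in T$, and put $\alpha=\Phi(f)$. Let $uy$ and $vb$ be the conflict edges of $f$ at $u$ and at $v$. If one of them does not exist, the symbol $y$ or $b$ is to be omitted below. Note the following two facts about the edges colored so far.
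\begin{itemize}
\item No edge incident with $T$ has a color in $D$, except possibly $f$.
\item No edge incident with $B_f$ has color $k+1$, except possibly $f$, $uy$ and $vb$.
\end{itemize}
Let $N$ be a maximal matching in the subgraph of $H$ induced by $(T\cap B_f)\setminus\{u,v,b\}$.

\begin{CLA}\label{cl:local}
$H-N$ is $d$-colorable.
\end{CLA}

Otherwise let $L$ be a minimal subgraph of $H-N$ that is not $d$-colorable. Since $\varphi$ colors $H-E(C)$ from $D$, the graph $L$ contains an edge of $C$. This edge is $d$-critical in $L$ and has an end $w\in\{u,v\}$. By~\eqref{eq:deg}, Lemma~\ref{lem:adj} applies to $L$, and no vertex of $V(N)\cup\{u,v\}$ is full. By Lemma~\ref{lem:adj}$(b)$, $w$ has two adjacent full neighbors other than $b$. They lie in $B_f$, so an edge joining them can be added to $N$. This contradiction proves Claim~\ref{cl:local}.

\medskip
Give $N$ the color $k+1$. If $\alpha\notin D$ and $y\notin V(N)$, then any coloring of $H-N$ from $D$ completes the extension. Two cases remain. In each we add one edge at $u$ to $H-N$, obtaining a graph $L$ with $\D(L)\le d-\mu+1$ by~\eqref{eq:deg}. If $L$ is not $d$-colorable, then the added edge is $d$-critical by Claim~\ref{cl:local}.

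\medskip
\noindent{\bf Case 1:} $\alpha\in D$.

Here no conflict edge of $f$ is incident with $T$, since it would belong to $H$. Let $L=H-N+f$, adding $v$ as a vertex if $v\notin T$. If $L$ is $d$-colorable, color it from $D$, naming the colors so that $f$ gets $\alpha$.

Otherwise Lemma~\ref{lem:adj}$(c)$ with $W=\{v\}$ gives a $d$-critical edge $g$ from $u$ to a full vertex $x\ne v$. Then $x\in B_f\setminus V(N)$, so $k+1$ is missing at both ends of $g$. Give $g$ this color, and color $L-g$ from $D$ so that $f$ gets $\alpha$.

\medskip
\noindent{\bf Case 2:} $\alpha\notin D$ and $y\in V(N)$.

Here $y\ne v$, and hence $b\ne u$. Uncolor the conflict edge $uy$, and let $L=H-N+uy$. If $L$ is $d$-colorable, color it from $D$.

Otherwise let $g$ be the $d$-critical edge given by Lemma~\ref{lem:adj}$(c)$ with $W=\{y,b\}$. If $g$ joins $u$ to a full vertex $x\notin W$, then $x\in B_f$ and $x\notin V(N)\cup\{v,b\}$, so we can give $g$ the color $k+1$. If $g$ joins $y$ and $b$, we can give it the color $\alpha$, because the edges that had this color at $y$ and $b$ under $\varphi$ were the two conflict edges. In either event, color $L-g$ from $D$.

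\medskip
Thus the coloring extends to every $H_C$, and we obtain a coloring of $G$ from $[k+1]=[\D+\mu]$ that agrees with $\Phi$.
\end{proof}

\end{document}
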